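\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{property}[theorem]{Property}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\bx}{\mathcal B_1(X)}
\newcommand{\wot}{\textnormal{\texttt{WOT}}}
\newcommand{\sot}{\textnormal{\texttt{SOT}}}
\newcommand{\sote}{\textnormal{\texttt{SOT}}\ensuremath{^{*}}}
\newcommand{\sotb}{\textnormal{\texttt{SOT}}\ensuremath{_{*}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
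\newcommand{\pss}[2]{\langle #1,#2\rangle}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\co}{\mathcal O}
\newcommand{\cn}{\mathcal N}
\newcommand{\ck}{\mathcal K}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Typicality and the choice of an operator topology]{Typicality of contractions on $\ell_p$-spaces does not depend on the operator topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the notions of typical contraction, in the sense of Baire Category, attached to the usual operator topologies. On the real or complex space $\ell_p$, with $1<p<+\infty$ and $p\ne2$, we prove that all topologies between the Weak Operator Topology and the Strong$^*$ Operator Topology have the same dense sets and the same comeager sets of contractions. This answers a question of Grivaux, Matheron and Menet, who had obtained the result for the real spaces $\ell_3$ and $\ell_{3/2}$. It follows that a typical contraction on $\ell_p$, $1<p<2$, for the Strong Operator Topology has no eigenvalue. We obtain the same conclusions for $L_p$-spaces, Schatten classes and a family of Bochner spaces, and we determine the $\ell_p$-sums of finite-dimensional spaces on which the topologies share their comeager sets.
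\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The purpose of this paper is to prove that on the spaces $\ell_p$ and $L_p$ with $1<p<+\infty$ and $p\ne2$, and on many other reflexive spaces, a typical contraction has the same properties whichever of the usual operator topologies is chosen. A Baire Category argument on these spaces may therefore be carried out in the topology where it is easiest.
\par\smallskip
We first fix the terminology. Unless otherwise stated, $X$ is a separable, reflexive, infinite-dimensional Banach space over $\K=\mathbb R$ or $\mathbb C$, and $\bx$ is the set of linear contractions on $X$. A net $(T_\alpha)$ converges to $T$ in the \emph{Weak Operator Topology} (\wot) if $T_\alpha x\to Tx$ weakly for every $x\in X$, and in the \emph{Strong Operator Topology} (\sot) if $T_\alpha x\to Tx$ in norm for every $x\in X$. It converges in the topology \sotb\ if $T_\alpha^*\to T^*$ for the \sot, and in the \emph{Strong$^*$ Operator Topology} (\sote) if it converges for both \sot\ and \sotb. These four topologies are Polish on $\bx$; the weakest is \wot\ and the finest is \sote. Given a topology $\tau$ on $\bx$, a property is \emph{$\tau$-typical} if the contractions which have it form a $\tau$-comeager set.
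\par\smallskip
On the complex Hilbert space, the choice of $\tau$ is decisive. Eisner \cite{Eis} proved that a \wot-typical contraction is unitary. Eisner and M\'atrai \cite{EM} proved that an \sot-typical contraction is unitarily equivalent to the backward shift of infinite multiplicity, so that every point of the open unit disk is an eigenvalue. For the \sote, a typical $T$ is such that $2T$ and $2T^*$ are \emph{hypercyclic}, i.e.\ have a dense orbit \cite{GMM1}. Typical operators on $\ell_p$-spaces have since been studied in connection with invariant subspaces \cite{GMM2}, local spectral theory \cite{GM} and hypercyclic algebras \cite{AGG}. Many of the results in these works are proved only for the \sote, in which an operator and its adjoint play symmetric roles.
\par\smallskip
Grivaux, Matheron and Menet discovered in \cite{GMM2} that the picture changes for $p>2$: every \sote-typical property of contractions on $\ell_p$ is then \sot-typical. They returned to this phenomenon in \cite{GMM3}. Two topologies on a set are called \emph{similar} if they have the same dense subsets; they then have the same comeager subsets. The basic question of \cite{GMM3} is the following.
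\begin{quote}
\cite[Question 1.1]{GMM3}. \emph{On the contractions of the real or complex space $\ell_p$, with $1<p<+\infty$ and $p\ne2$, do the topologies \wot, \sot, \sotb\ and \sote\ have the same comeager sets?}
\end{quote}
Two partial answers are given there. By \cite[Theorem 1.2]{GMM3}, the four topologies fall into two pairs of similar topologies: $\{\sot,\sote\}$ and $\{\wot,\sotb\}$ when $p>2$, and $\{\sotb,\sote\}$ and $\{\wot,\sot\}$ when $p<2$. By \cite[Theorem 1.3]{GMM3}, all four are similar on the \emph{real} spaces $\ell_3$ and $\ell_{3/2}$; this rests on a detailed analysis of the norming vectors of some special matrices. The authors propose that this should hold for all real $\ell_p$-spaces with $p\neq2$, and they refrain from any conjecture in the complex case. Gillet \cite{Gil} has obtained an analogous result for the positive contractions of $\ell_2$. To our knowledge, the question has remained open for every other real $\ell_p$-space and for every complex one.
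\par\medskip
Our main result answers it in all cases.

\begin{theorem}\label{th:main}
Let $X$ be the real or complex space $\ell_p$, with $1<p<+\infty$ and $p\ne2$. Every nonempty \sote-open subset of $\bx$ contains a nonempty \wot-open subset. Consequently, all topologies on $\bx$ lying between \wot\ and \sote\ are similar, and they have the same comeager sets.
\end{theorem}

In particular, every \sote-typical property of $\ell_p$-contractions is typical for the other three topologies. This settles a second problem, left open in \cite{GMM2} and recalled in \cite{GMM3}: does an \sot-typical contraction on $\ell_p$, $1<p<2$, have an eigenvalue?

\begin{corollary}\label{cor:eigen}
Let $1<p<+\infty$ with $p\ne2$. For each of the topologies \wot, \sot, \sotb\ and \sote, a typical contraction on $\ell_p$ has no eigenvalue.
\end{corollary}

It is shown in \cite{GMM3} that Theorem \ref{th:main} comes down to producing contractions with many \emph{norming vectors}, i.e.\ vectors $z$ with $\norm{Tz}=\norm z$. Our way of producing them resembles the scheme which Alexandre, Gilmore and Grivaux used in \cite[Lemma 6.1]{AGG} to obtain hypercyclic algebras, building on \cite[Proposition 2.10]{GMM1}. They cut an operator down to a finite block, attach a shift to this block on the unused coordinates, and then make a small finite-rank change after which finitely many prescribed vectors are \emph{exactly} linear combinations of eigenvectors. Our construction has three analogous steps, with the identity in place of the shift and with norming vectors in place of eigenvectors.
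\par\smallskip
The last step uses a different argument. In \cite{AGG} it is a conjugation by an operator close to the identity, and such a conjugation does not preserve norming vectors. We perturb instead a linear functional on a convex set of operators, and take an operator at which the perturbed functional is maximal. The hypothesis $p\ne2$ enters at a single point: $\ell_p^3$ contains three linearly dependent vectors whose norming functionals are linearly independent.
\par\medskip
Since so little of the geometry of $\ell_p$ is involved, the method applies to many other spaces. A finite-dimensional normed space is called \emph{Euclidean} if its norm comes from an inner product.

\begin{theorem}\label{th:general}
Let $1<p<+\infty$. The conclusions of Theorem \ref{th:main} and of Corollary \ref{cor:eigen} hold for the following spaces:
\begin{enumerate}[\normalfont (a)]
\item $X=\bigl(\bigoplus_{n\ge1}E_n\bigr)_{\ell_p}$, where the spaces $E_n$ are nonzero and finite-dimensional, provided that $p\ne2$ or that infinitely many $E_n$ are not Euclidean;
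\item $X=L_p(\mu;V)$, where $\mu$ is $\sigma$-finite, $L_p(\mu)$ is separable and infinite-dimensional, and $V\ne\{0\}$ is uniformly convex and uniformly smooth with a (finite or infinite) monotone basis, provided that $p\ne2$ or that $V$ is not a Hilbert space;
\item the complex Schatten class $X=S_p$, provided that $p\ne2$.
\end{enumerate}
In each of the three families, if the proviso fails then \wot\ and \sot\ do not have the same comeager sets in $\bx$.
\end{theorem}

Family (b) contains $L_p[0,1]$ for $p\ne2$, as well as the spaces $\ell_p(\ell_q)$ and $L_p(L_q)$ for $1<p,q<+\infty$ and $(p,q)\ne(2,2)$.
\par\smallskip
One point may be surprising. Although our proofs rely on contractions with many norming vectors, an \sote-typical contraction on $\ell_p$ does not attain its norm \cite{GMM3}. There is no conflict: each contraction we construct serves only to locate one small \wot-open set.
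\par\medskip
Sections \ref{sec:polish}, \ref{sec:norming} and \ref{sec:proof} contain the proof of Theorem \ref{th:main}. In Section \ref{sec:polish} we reduce the problem to a density statement and introduce the class of spaces with which we work. The finite-dimensional construction, which is the heart of the paper, occupies Section \ref{sec:norming}, and the proof is completed in Section \ref{sec:proof}. Section \ref{sec:general} deals with the spaces of Theorem \ref{th:general} and with extreme contractions. Eigenvalues and dynamical properties are treated in Section \ref{sec:eigen}.

\section{Polish spaces of contractions and points of continuity}\label{sec:polish}

We collect here the general facts needed later on. The first three are variants of results from \cite[Section 2]{GMM3}; their short proofs are included. Since $X$ is reflexive, the map $T\mapsto T^*$ is a homeomorphism of $\bx$ onto $\mathcal B_1(X^*)$, both for the \wot\ and for the \sote. The pairing $\pss{x^*}{x}$ is bilinear.

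\begin{property}\label{pr:similar}
Suppose that every nonempty \sote-open subset of $\bx$ contains a nonempty \wot-open subset. Then all topologies between \wot\ and \sote\ have the same dense sets and the same comeager sets.
\end{property}

\begin{proof}
All these topologies have the same sets with nonempty interior, hence the same dense sets. A set $N$ is nowhere dense if and only if every set with nonempty interior has a subset which has nonempty interior and is disjoint from $N$. So they also have the same nowhere dense sets.
\end{proof}

For $x\in X$ and $\varepsilon>0$, let $\co(x,\varepsilon)$ be the union of all \wot-open sets $\cv\subseteq\bx$ such that
\[
\norm{Tx-T'x}\le\varepsilon\quad\text{for all }T,T'\in\cv .
\]
For $x^*\in X^*$, the set $\co(x^*,\varepsilon)\subseteq\mathcal B_1(X^*)$ is defined in the same way, and we put
\[
\co_*(x^*,\varepsilon)\coloneqq\{T\in\bx\;;\;T^*\in\co(x^*,\varepsilon)\}.
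\]
The sets $\co(x,\varepsilon)$ and $\co_*(x^*,\varepsilon)$ are \wot-open, hence \sote-open.

\begin{proposition}\label{prop:criterion}
Suppose that all the sets $\co(x,\varepsilon)$ and $\co_*(x^*,\varepsilon)$ are \sote-dense in $\bx$. Then the points of continuity of the identity map from $(\bx,\wot)$ to $(\bx,\sote)$ form an \sote-comeager set, and every nonempty \sote-open subset of $\bx$ contains a nonempty \wot-open subset.
\end{proposition}

\begin{proof}
Let $(x_i)$ and $(x_i^*)$ be dense sequences in $X$ and $X^*$. By Baire's theorem,
\[
\mathcal C\coloneqq\bigcap_{i,j\ge1}\co(x_i,1/j)\cap\co_*(x_i^*,1/j)
\]
is a dense $G_\delta$ subset of $(\bx,\sote)$. If $S\in\mathcal C$ and $T_k\to S$ in $(\bx,\wot)$, then $T_kx_i\to Sx_i$ and $T_k^*x_i^*\to S^*x_i^*$ in norm for every $i$. As the $T_k$ are contractions, $T_k\to S$ for the \sote. So $S$ is a point of continuity. A nonempty \sote-open set contains some $S\in\mathcal C$, and hence a \wot-neighborhood of $S$.
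\end{proof}

For a contraction $S$ on a normed space, we write
\[
\cn(S)\coloneqq\{z\;;\;\norm{Sz}=\norm z\}.
\]
Recall that $X$ has the \emph{Kadec--Klee property} if $x_k\to x$ in norm whenever $x_k\to x$ weakly and $\norm{x_k}\to\norm x$. Uniformly convex spaces have this property.

\begin{property}\label{pr:norming}
Let $X$ have the Kadec--Klee property, and let $S\in\bx$. If $\dist\bigl(x,\spa\cn(S)\bigr)<\varepsilon/2$, then $S\in\co(x,\varepsilon)$.
\end{property}

\begin{proof}
Let $T_k\to S$ in $(\bx,\wot)$ and let $z\in\cn(S)$. Then
\[
\norm{Sz}\le\liminf\norm{T_kz}\le\limsup\norm{T_kz}\le\norm z=\norm{Sz},
\]
so $T_kz\to Sz$ in norm. By linearity and metrizability, the map $T\mapsto Tx_0$ is \wot-to-norm continuous at $S$ for every $x_0\in\spa\cn(S)$. Choose such an $x_0$ with $2\norm{x-x_0}<\varepsilon$, and use the inequality
$\norm{Tx-T'x}\le2\norm{x-x_0}+\norm{Tx_0-T'x_0}$.
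\end{proof}

The next definition expresses that there is room, beside each finite-dimensional piece of $X$, for many non-Euclidean blocks. The notation $E\oplus_pY$ stands for the direct sum with norm $(\norm x^p+\norm y^p)^{1/p}$.

\begin{definition}\label{def:adm}
Let $1<p<+\infty$. The space $X$ is \emph{$p$-admissible} if $X$ and $X^*$ have the Kadec--Klee property, and if there is a sequence $(P_n)$ of nonzero finite-rank contractive projections, converging to $I$ for the \sot, with the following property. For all $n,d\ge1$, there is a finite-rank contractive projection $Q$ such that
\begin{enumerate}[(i)]
\item $P_nQ=QP_n=P_n$;
\item $Q(X)=P_n(X)\oplus_pY$ isometrically, where $Y\coloneqq(Q-P_n)(X)$;
\item $Y$ is isometric to an $\ell_p$-sum of $d$ non-Euclidean spaces.
\end{enumerate}
\end{definition}

If $p\ne2$, the space $\ell_p$ is $p$-admissible. Indeed, it is uniformly convex and so is its dual; we can take for $P_n$ the projection onto the first $n$ coordinates and $Q=P_{n+2d}$, so that $Y$ is an $\ell_p$-sum of $d$ copies of $\ell_p^2$.

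\begin{property}\label{pr:dual}
If $X$ is $p$-admissible with projections $(P_n)$, then $X^*$ is $p'$-admissible with projections $(P_n^*)$, where $1/p+1/p'=1$.
\end{property}

\begin{proof}
For $x^*\in X^*$ we have $P_n^*x^*\to x^*$ weakly and $\norm{P_n^*x^*}\le\norm{x^*}$. By the Kadec--Klee property, $P_n^*\to I$ for the \sot. Let $Q$ and $Y$ be as in Definition \ref{def:adm}, and let $E=P_n(X)$. Then $Q^*$ is a contractive projection and $P_n^*Q^*=Q^*P_n^*=P_n^*$. Restriction to $Q(X)$ maps $Q^*(X^*)$ isometrically onto $Q(X)^*=E^*\oplus_{p'}Y^*$. It sends $P_n^*(X^*)$ onto the first summand and $(Q-P_n)^*(X^*)$ onto the second. Finally, $Y^*$ is an $\ell_{p'}$-sum of $d$ duals of non-Euclidean spaces, and these duals are non-Euclidean.
\end{proof}

We end this section with a convenient way of staying inside a given \sote-open set.

\begin{property}\label{pr:nbhd}
Let $X$ be $p$-admissible, and let $\cu$ be an \sote-neighborhood of $T$ in $\bx$. There exist $\eta\in(0,1)$ and $n_0\ge1$ such that for every $n\ge n_0$, if we set $A_n\coloneqq(1-\eta)P_nTP_n$, then $\cu$ contains every contraction $S$ satisfying
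\begin{equation}\label{eq:nbhd}
\norm{(S-A_n)P_n}\le\eta\quad\text{and}\quad\norm{P_n(S-A_n)}\le\eta .
\end{equation}
\end{property}

\begin{proof}
If $S$ is a contraction satisfying \eqref{eq:nbhd}, then for every $x\in X$,
\[
\norm{(S-T)x}\le2\eta\norm x+2\norm{x-P_nx}+\norm{(P_nTP_n-T)x}.
\]
The last two terms tend to $0$ as $n\to+\infty$. By Property \ref{pr:dual}, the same holds for the adjoints. It remains to recall that a basic neighborhood of $T$ involves only finitely many vectors and functionals.
\end{proof}

\section{Families of contractions with many norming vectors}\label{sec:norming}

In this section all spaces are finite-dimensional and $1<p<+\infty$. We want to complete a given strict contraction $A$ on a space $E$, by adding rows which are small on $E$, in such a way that each vector of $E$ becomes a sum of norming vectors.

\begin{proposition}\label{prop:key}
Let $E$ be a normed space of dimension $r\ge1$, let $Y$ be an $\ell_p$-sum of $3r$ non-Euclidean spaces, and let $Z=E\oplus_pY$. Let $A$ be an operator on $E$ with $\norm A<1$, and let $\eta>0$. There is an operator $G\colon Z\to Y$ with $\norm{G|_E}\le\eta$ such that the operator $S_G$ defined on $Z$ by
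\[
S_G(x+y)=Ax+G(x+y),\qquad x\in E,\ y\in Y,
\]
is a contraction and satisfies $E\subseteq\spa\cn(S_G)$.
\end{proposition}

\begin{remark}
Nothing of this kind is possible if $Z$ is Euclidean. In that case $\cn(S_G)$ is a linear subspace, so the conclusion would force $\norm{Gx}^2=\norm x^2-\norm{Ax}^2$ for every $x\in E$.
\end{remark}

The proof uses two lemmas. A \emph{norming pair} of a space $Y$ is a pair $(y,w)\in Y\times Y^*$ with $\norm y=\norm w=\pss wy=1$. The first lemma exploits the nonlinearity of the duality map. It is an elementary relative of Kakutani's characterization of Euclidean spaces \cite{Kak}.

\begin{lemma}\label{lem:pairs}
Let $Y$ be an $\ell_p$-sum of $3r$ non-Euclidean spaces, and let $m=\dim Y$. There are norming pairs $(y_k,w_k)$, $1\le k\le m$, such that $(w_1,\dots,w_m)$ is a basis of $Y^*$ and the space of relations
\[
R\coloneqq\Bigl\{c\in\K^m\;;\;\sum_{k=1}^mc_ky_k=0\Bigr\}
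\]
has dimension at least $r$.
\end{lemma}

\begin{proof}
Let $Y_0$ be an $\ell_p$-sum of three non-Euclidean spaces. We first find three norming pairs of $Y_0$ whose vectors are linearly dependent and whose functionals are linearly independent. By the Hahn--Banach theorem, it is enough to do this in a subspace of $Y_0$. We need not normalize: it suffices that the $y_k$ and $w_k$ be nonzero and that $\pss{w_k}{y_k}=\norm{w_k}\norm{y_k}$.
\par\smallskip
\emph{Case 1: $p\ne2$.} The space $Y_0$ contains $\ell_p^3$ isometrically. We take
\begin{align*}
y_1&=(1,-1,0),& y_2&=(0,1,-1),& y_3&=(2,-1,-1),\\
w_1&=(1,-1,0),& w_2&=(0,1,-1),& w_3&=(2^{p-1},-1,-1).
\end{align*}
Each pair gives equality in H\"older's inequality, and $y_3=2y_1+y_2$. The functionals $w_1$ and $w_2$ are independent and vanish at $(1,1,1)$, where $w_3$ takes the value $2^{p-1}-2\ne0$.
\par\smallskip
\emph{Case 2: $p=2$.} The space $Y_0$ contains $W\oplus_2\ell_2^2$ isometrically, for some non-Euclidean space $W$. For each $u\in W$, choose $u^*\in W^*$ with $\norm{u^*}=\norm u$ and $\pss{u^*}u=\norm u^2$. By the Jordan--von Neumann theorem, the parallelogram identity fails for some $a,b\in W$. Since
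\[
\pss{a^*+b^*}{a+b}+\pss{a^*-b^*}{a-b}=2\norm a^2+2\norm b^2,
\]
there is a sign $s=\pm1$ such that $(a+sb)^*\ne a^*+sb^*$. We take
\begin{align*}
y_1&=(a,1,0),& y_2&=(b,0,1),& y_3&=(a+sb,1,s),\\
w_1&=(a^*,1,0),& w_2&=(b^*,0,1),& w_3&=((a+sb)^*,1,s).
\end{align*}
Then $\norm{w_k}=\norm{y_k}$, $\pss{w_k}{y_k}=\norm{y_k}^2$ and $y_3=y_1+sy_2$. The last two coordinates show that the only possible relation between the functionals is $w_3=w_1+sw_2$, and this relation is false.
\par\smallskip
Now split the summands of $Y$ into $r$ groups of three. Apply the above to each group, and extend the functionals by $0$ on the other groups. We obtain $3r$ norming pairs of $Y$, with independent functionals and with $r$ independent relations between the vectors. Complete these functionals to a basis of $Y^*$ made of unit vectors, and for each new $w_k$ choose $y_k$ such that $(y_k,w_k)$ is a norming pair. The $r$ relations persist.
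\end{proof}

The second lemma is a variational argument of the type introduced by John \cite{Joh} and Lewis \cite{Lew}: an extremal operator has many contact points.

\begin{lemma}\label{lem:contact}
Let $Z$ and $Y$ be normed spaces. Let $D\colon Z\to[0,+\infty)$ be a continuous function, positive on $Z\setminus\{0\}$, with $D(\lambda z)=|\lambda|D(z)$ for all $\lambda\in\K$ and $z\in Z$. Let $\ck$ be the set of all operators $G\colon Z\to Y$ such that $\norm{Gz}\le D(z)$ for every $z\in Z$. Let $z_1,\dots,z_m\in Z$, and let $w_1,\dots,w_m\in Y^*$ be linearly independent. If the function
\[
\Phi(G)\coloneqq\re\sum_{k=1}^m\pss{w_k}{Gz_k}
\]
attains its maximum over $\ck$ at $G_0$, then $z_1,\dots,z_m$ belong to the linear span of $\{z\in Z\;;\;\norm{G_0z}=D(z)\}$.
\end{lemma}

\begin{proof}
The set $\Sigma=\{z\in Z\;;\;D(z)=1\}$ is compact. Let $C=\{z\in\Sigma\;;\;\norm{G_0z}=1\}$, and suppose that $z_j\notin\spa C$ for some $j$. Choose $f\in Z^*$ vanishing on $C$ with $\pss f{z_j}=1$. Since the $w_k$ are independent, we can also choose $y\in Y$ with $\pss{w_j}y=1$ and $\pss{w_k}y=0$ for $k\ne j$. The operator $H\colon z\mapsto\pss fz\,y$ vanishes on $C$, and $\Phi(H)=1$.

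Fix $\gamma>0$ with $\gamma\,\Phi(G_0)<1$, and put $G_t=(1-\gamma t)G_0+tH$ for $0<t<1/\gamma$. Then
\[
\Phi(G_t)=\Phi(G_0)+t\bigl(1-\gamma\,\Phi(G_0)\bigr)>\Phi(G_0).
\]
If $z\in\Sigma$ and $\norm{Hz}<\gamma$, then $\norm{G_tz}\le(1-\gamma t)+t\gamma=1$. The set of all $z\in\Sigma$ with $\norm{Hz}\ge\gamma$ is compact and disjoint from $C$, so there is $\theta<1$ such that $\norm{G_0z}\le\theta$ on this set. There we have $\norm{G_tz}\le\theta+t\max_{z'\in\Sigma}\norm{Hz'}$, which is at most $1$ for small $t$. Hence $G_t\in\ck$ for small $t$, and this contradicts the maximality of $\Phi(G_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $x\in E$ and $y\in Y$, set
\[
D(x+y)\coloneqq\bigl(\norm x^p+\norm y^p-\norm{Ax}^p\bigr)^{1/p}.
\]
Since $\norm A<1$, the function $D$ satisfies the assumptions of Lemma \ref{lem:contact}. Let $\ck$ be the associated set of operators. It is compact, its elements are contractions, and it contains the projection $\Pi\colon x+y\mapsto y$. For $z=x+y$ we have $\norm{S_Gz}^p=\norm{Ax}^p+\norm{Gz}^p$. Hence $S_G$ is a contraction for every $G\in\ck$, and
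\begin{equation}\label{eq:contact}
\cn(S_G)=\{z\in Z\;;\;\norm{Gz}=D(z)\}.
\end{equation}

Let $(y_k,w_k)_{1\le k\le m}$ and $R$ be given by Lemma \ref{lem:pairs}. As $\dim R\ge\dim E$, there is a linear map from $\K^m$ to $E$ which sends $R$ onto $E$. In other words, there are $x_1,\dots,x_m\in E$ such that
\begin{equation}\label{eq:onto}
E=\Bigl\{\sum_{k=1}^mc_kx_k\;;\;c\in R\Bigr\}.
\end{equation}
For each $\delta>0$, let $G_\delta\in\ck$ be a point at which the function
\[
\Phi_\delta(G)\coloneqq\re\sum_{k=1}^m\pss{w_k}{G(\delta x_k+y_k)}
\]
attains its maximum over $\ck$.

\begin{fact}\label{fact:span}
For every $\delta>0$, we have $E\subseteq\spa\cn(S_{G_\delta})$.
\end{fact}

\begin{proof}
By Lemma \ref{lem:contact} and \eqref{eq:contact}, each vector $\delta x_k+y_k$ lies in $\spa\cn(S_{G_\delta})$. For $c\in R$ we have $\sum_kc_k(\delta x_k+y_k)=\delta\sum_kc_kx_k$, and we conclude by \eqref{eq:onto}.
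\end{proof}

\begin{fact}\label{fact:small}
The restriction $G_\delta|_E$ tends to $0$ as $\delta\to0$.
\end{fact}

\begin{proof}
By compactness, it suffices to show that every cluster point $G\in\ck$ of $(G_\delta)$, as $\delta\to0$, vanishes on $E$. We have $\Phi_\delta(G_\delta)\ge\Phi_\delta(\Pi)=m$, so $\re\sum_k\pss{w_k}{Gy_k}\ge m$. Each of these $m$ terms has modulus at most $1$. Therefore $\pss{w_k}{Gy_k}=1$ for every $k$.

Fix $x\in E$ and $k\le m$. For every $\lambda\in\K$,
\[
\bigl|1+\lambda\pss{w_k}{Gx}\bigr|=\bigl|\pss{w_k}{G(\lambda x+y_k)}\bigr|\le\bigl(1+|\lambda|^p\norm x^p\bigr)^{1/p}\le1+|\lambda|^p\norm x^p .
\]
Take $\lambda=t\,\overline{\pss{w_k}{Gx}}$ with $t>0$ and let $t\to0$. Since $p>1$, we obtain $\pss{w_k}{Gx}=0$. As the $w_k$ span $Y^*$, it follows that $Gx=0$.
\end{proof}

By Facts \ref{fact:span} and \ref{fact:small}, the operator $G=G_\delta$ has the required properties when $\delta$ is small enough.
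\end{proof}

\section{Similarity of the operator topologies: proof of Theorem \ref{th:main}}\label{sec:proof}

We prove the following more general statement.

\begin{theorem}\label{th:adm}
Let $X$ be a $p$-admissible space. The points of continuity of the identity map from $(\bx,\wot)$ to $(\bx,\sote)$ form an \sote-comeager set, and every nonempty \sote-open subset of $\bx$ contains a nonempty \wot-open subset.
\end{theorem}

\begin{proof}
We check the assumption of Proposition \ref{prop:criterion}. By Property \ref{pr:dual}, the space $X^*$ is $p'$-admissible, and $T\mapsto T^*$ is an \sote-homeomorphism. So it is enough to prove that, in every admissible space, the sets $\co(x,\varepsilon)$ are \sote-dense.

Fix $x\in X$, $\varepsilon>0$, $T\in\bx$ and an \sote-neighborhood $\cu$ of $T$. Let $\eta$ and $n_0$ be given by Property \ref{pr:nbhd}, and choose $n\ge n_0$ such that $\norm{x-P_nx}<\varepsilon/2$. Put $E=P_n(X)$, and let $A$ be the restriction of $A_n=(1-\eta)P_nTP_n$ to $E$; then $\norm A<1$. Let $Q$ and $Y$ be given by Definition \ref{def:adm} with $d=3\dim E$, and let $G$ be given by Proposition \ref{prop:key}, applied to $Z=Q(X)=E\oplus_pY$. We consider the contraction
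\[
S\coloneqq S_GQ\in\bx .
\]
Since $P_n$ vanishes on $Y$ and $P_nQ=QP_n=P_n$, we have
\[
P_n(S-A_n)=0\quad\text{and}\quad(S-A_n)P_n=GP_n .
\]
So $S$ satisfies \eqref{eq:nbhd}, and $S\in\cu$. On the other hand, $S$ coincides with $S_G$ on $Z$, so
\[
P_nx\in E\subseteq\spa\cn(S_G)\subseteq\spa\cn(S).
\]
By Property \ref{pr:norming}, $S\in\co(x,\varepsilon)$. Thus $\co(x,\varepsilon)$ meets $\cu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We saw after Definition \ref{def:adm} that $\ell_p$ is $p$-admissible when $p\ne2$. The result follows from Theorem \ref{th:adm} and Property \ref{pr:similar}.
\end{proof}

\section{Proof of Theorem \ref{th:general} and related results}\label{sec:general}

The positive part of Theorem \ref{th:general} rests on the next proposition. We will use repeatedly that for $p\ne2$, an $\ell_p$-sum of two nonzero spaces contains $\ell_p^2$ and hence is not Euclidean.

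\begin{proposition}\label{prop:examples}
The spaces listed in Theorem \ref{th:general} are $p$-admissible when the corresponding proviso holds.
\end{proposition}

\begin{proof}
(a) The space $X$ is separable and reflexive. If $x_k\to x$ weakly, then each coordinate converges in norm. If moreover $\norm{x_k}\to\norm x$, the tails of the $x_k$ are uniformly small, so $x_k\to x$ in norm. The same argument applies to $X^*=\bigl(\bigoplus E_n^*\bigr)_{\ell_{p'}}$. Let $P_n$ be the projection onto the first $n$ summands. If $p\ne2$, we take $Q=P_{n+2d}$ and group the new summands in pairs. If $p=2$, we take for $Q$ the projection onto the first $n$ summands together with $d$ further non-Euclidean ones.
\par\smallskip
(b) By a theorem of Day \cite{Day}, $L_p(\mu;V)$ is uniformly convex whenever $V$ is and $1<p<+\infty$. So $X$ and $X^*=L_{p'}(\mu;V^*)$ are uniformly convex. Since $\mu$ is $\sigma$-finite and $L_p(\mu)$ is infinite-dimensional, the underlying measure space has a partition $(\Omega_j)_{j\ge1}$ into sets of finite positive measure. For a finite family $\mathcal F$ of disjoint sets of finite positive measure, the formula
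\[
\mathbb E_{\mathcal F}f\coloneqq\sum_{B\in\mathcal F}\Bigl(\frac1{\mu(B)}\int_Bf\,\mathrm d\mu\Bigr)\mathbf 1_B
\]
defines a contractive projection on $X$. By separability, there are finite partitions $\mathcal F_n$ of $\Omega_1\cup\dots\cup\Omega_n$ such that $\mathbb E_{\mathcal F_n}\to I$ for the \sot. Let $R_n$ be the $n$-th basis projection of $V$, with $R_n=I$ if $n\ge\dim V$, and let it act pointwise on $X$. We set
\[
P_n=R_n\mathbb E_{\mathcal F_n}\quad\text{and}\quad Q=R_n\mathbb E_{\mathcal F_n\cup\{\Omega_{n+1},\dots,\Omega_{n+2d}\}} .
\]
Conditions (i) and (ii) of Definition \ref{def:adm} hold, and $Y$ is isometric to an $\ell_p$-sum of $d$ copies of $R_n(V)\oplus_pR_n(V)$. This last space is not Euclidean if $p\ne2$. If $V$ is not a Hilbert space, the parallelogram identity fails in $R_n(V)$ for all large $n$, and we simply discard the first terms of the sequence $(P_n)$.
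\par\smallskip
(c) The spaces $S_p$ and $S_p^*=S_{p'}$ are uniformly convex \cite{McC}. View their elements as infinite matrices. Let $P_n$ keep the upper left $n\times n$ corner, and let $Q$ keep this corner and the next $2d$ diagonal entries, all other entries being replaced by $0$. Both maps are contractive; indeed $Q$ is $P_{n+2d}$ followed by an average of conjugations by diagonal matrices with entries $\pm1$. Moreover $P_n\to I$ for the \sot, and $Q(X)=S_p^n\oplus_p\ell_p^{2d}$.
\end{proof}

When the proviso fails, $X$ is of the form $E\oplus_2H$, where $E$ is finite-dimensional (possibly zero) and $H$ is a Hilbert space. These spaces behave like $\ell_2$.

\begin{proposition}\label{prop:hilbert}
Let $X=E\oplus_2H$, where $E$ is finite-dimensional and $H$ is a separable infinite-dimensional Hilbert space. Some subset of $\bx$ is \wot-nowhere dense and has nonempty \sot-interior.
\end{proposition}

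\begin{proof}
Let $H_0$ be a subspace of $H$ of dimension $\dim E+1$, and let
\[
\mathcal F\coloneqq\{T\in\bx\;;\;\norm{T|_{H_0}}\le1/2\}.
\]
This set is \wot-closed, and it is an \sot-neighborhood of $0$. We show that no $T\in\mathcal F$ lies in its \wot-interior.

Denote by $\pi_E$ and $\pi_H$ the coordinate projections. There is a unit vector $h\in H_0$ with $\pi_ETh=0$. Put $\Delta(z)=\norm z^2-\norm{Tz}^2\ge0$, and consider the bounded linear functional
\[
g(z)\coloneqq(\pi_Hz\mid h)_H-(\pi_HTz\mid Th)_H .
\]
We have $g(h)=\Delta(h)\ge3/4$. Since $h$ and $Th$ lie in $H$, for all $z\in X$ and $\lambda\in\K$,
\[
0\le\Delta(z+\lambda h)=\Delta(z)+2\re\bigl(\bar\lambda g(z)\bigr)+|\lambda|^2\Delta(h).
\]
The choice $\lambda=-g(z)/\Delta(h)$ gives $|g(z)|^2\le\Delta(h)\Delta(z)\le\Delta(z)$.

Let $(u_k)_{k\ge1}$ be an orthonormal basis of $H$, let $R_k$ be the natural projection of $X$ onto $E\oplus_2\spa\{u_1,\dots,u_k\}$, and set $T_kz=R_kTz+g(z)u_{k+1}$. Then
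\[
\norm{T_kz}^2=\norm{R_kTz}^2+|g(z)|^2\le\norm{Tz}^2+\Delta(z)=\norm z^2 .
\]
So the $T_k$ are contractions, and $T_k\to T$ for the \wot. But $\norm{T_kh}\ge g(h)\ge3/4$, so $T_k\notin\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
If the proviso holds, the conclusion of Theorem \ref{th:main} follows from Proposition \ref{prop:examples}, Theorem \ref{th:adm} and Property \ref{pr:similar}. The assertion on eigenvalues is part of Theorem \ref{th:hc} below. If the proviso fails, Proposition \ref{prop:hilbert} provides a set which is \wot-meager but not \sot-meager.
\end{proof}

\begin{remark}
Theorem \ref{th:main} does not extend to the non-reflexive spaces $\ell_1$ and $c_0$. In both cases the set $\{T\in\bx\;;\;\norm{Te_1}\le1/2\}$ is \wot-closed and has nonempty \sot-interior, but its \wot-interior is empty. On $\ell_1$, the first column of a contraction can be replaced by any unit vector, and the unit sphere is weakly dense in the unit ball. On $c_0$, one replaces the $k$-th row by $e_1^*$ and lets $k$ tend to infinity.
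\end{remark}

Theorem \ref{th:adm} also gives new information in the finest topology. On a Hilbert space, the extreme contractions are the isometries and the co-isometries, and they are not \sote-dense. For $p\ne2$ the opposite is true.

\begin{proposition}
Let $X=\ell_p$, with $1<p<+\infty$ and $p\ne2$. An \sote-typical contraction on $X$ is an extreme point of $\bx$.
\end{proposition}

\begin{proof}
Passing to adjoints if necessary, we may assume that $p>2$. By Theorem \ref{th:adm}, it suffices to show that every point of \wot-to-\sote\ continuity $S$ is extreme. Suppose that $S+H$ and $S-H$ are contractions. Clarkson's inequality gives
\[
\norm{Sx}^p+\norm{Hx}^p\le\tfrac12\bigl(\norm{(S+H)x}^p+\norm{(S-H)x}^p\bigr)\le\norm x^p .
\]
Let $F$ be the forward shift and $P_k$ the projection onto the first $k$ coordinates. The operators $T_k=P_kS+F^kH$ are contractions, and $T_k\to S$ for the \wot. Since $\norm{T_kx-Sx}\to\norm{Hx}$ for every $x$, continuity at $S$ forces $H=0$.
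\end{proof}

\section{Typicality of having no eigenvalue}\label{sec:eigen}

In this last section we prove Corollary \ref{cor:eigen}, in the setting of admissible spaces. For $\ell_p$ and the \sote, the next result is known \cite{GMM1,GMM2}. Its proof is a finite version of the shift construction of \cite[Proposition 2.10]{GMM1} and \cite[Lemma 6.1]{AGG}.

\begin{theorem}\label{th:hc}
Let $X$ be a $p$-admissible space, let $M>1$, and let $\tau$ be any topology between \wot\ and \sote. A $\tau$-typical $T\in\bx$ is such that $MT$ and $MT^*$ are hypercyclic. In particular, neither $T$ nor $T^*$ has an eigenvalue.
\end{theorem}

\begin{proof}
By Theorem \ref{th:adm} and Property \ref{pr:similar}, we may take $\tau=\sote$. By Property \ref{pr:dual}, it suffices to deal with $MT$. For nonempty open sets $U,V\subseteq X$, let
\[
\mathcal G_{U,V}\coloneqq\{T\in\bx\;;\;\exists k\ge1\text{ such that }(MT)^k(U)\cap V\ne\emptyset\}.
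\]
This set is open, because the maps $T\mapsto T^ku$ are \sot-continuous on $\bx$. Birkhoff's transitivity theorem \cite{GEP} says that $MT$ is hypercyclic if $T\in\mathcal G_{U,V}$ for all $U,V$ in a countable base. So we only have to show that $\mathcal G_{U,V}$ is \sote-dense.

We first note that in Definition \ref{def:adm}, condition (iii) may be replaced by the requirement that $Y$ be isometric to $\ell_p^d$. To see this, choose a norm-one projection of rank one in each of the $d$ summands of $Y$, and compose $Q$ with the direct sum of these projections and of the identity of $P_n(X)$.

Let $\cu$ be an \sote-neighborhood of some $T\in\bx$, and let $\eta$ and $n_0$ be given by Property \ref{pr:nbhd}. Choose $n\ge n_0$ such that $E=P_n(X)$ contains vectors $u\in U$ and $v\in V$. Let $A=A_n|_E$ and $r=\dim E$, and fix an isomorphism $J\colon\ell_p^r\to E$ with $\norm J\le\eta$. For $k\ge1$, choose $Q$ such that $Q(X)=E\oplus_pY$, where $Y$ is the $\ell_p$-sum of $k$ copies of $\ell_p^r$. Define $B$ on $Q(X)$ by
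\[
B(x,y_1,\dots,y_k)=(Ax+Jy_1,y_2,\dots,y_k,0).
\]
Since $\norm{Ax+Jy_1}\le(1-\eta)\norm x+\eta\norm{y_1}\le(\norm x^p+\norm{y_1}^p)^{1/p}$, the operator $S=BQ$ is a contraction. We have $(S-A_n)P_n=0$ and $\norm{P_n(S-A_n)}\le\norm J\le\eta$, so $S\in\cu$. The vector
\[
u_k\coloneqq\bigl(u,0,\dots,0,J^{-1}(M^{-k}v-A^ku)\bigr)
\]
satisfies $(MS)^ku_k=v$ and
\[
\norm{u_k-u}\le\norm{J^{-1}}\bigl(M^{-k}\norm v+(1-\eta)^k\norm u\bigr).
\]
As $J$ does not depend on $k$, we have $u_k\in U$ for large $k$. Then $S\in\mathcal G_{U,V}\cap\cu$.

Finally, suppose that $Tx=\lambda x$ with $x\ne0$. For every $x^*\in X^*$, the numbers $\pss{(MT^*)^kx^*}{x}=(M\lambda)^k\pss{x^*}x$ do not form a dense subset of $\K$, so $MT^*$ is not hypercyclic. The same argument applies to the eigenvalues of $T^*$.
\end{proof}

Corollary \ref{cor:eigen} is the case $X=\ell_p$ of this theorem. We close with some finer properties, which are known to be \sote-typical and which Theorem \ref{th:main} carries over to the other topologies. Recall that a \emph{hypercyclic algebra} (resp.\ a \emph{hypercyclic subspace}) for an operator is a nonzero subalgebra (resp.\ a closed infinite-dimensional subspace) all of whose nonzero elements have a dense orbit.

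\begin{corollary}
Let $X$ be the complex space $\ell_p$, with $1<p<+\infty$ and $p\ne2$, and let $M>1$. For any topology between \wot\ and \sote, a typical $T\in\bx$ has the following properties:
\begin{enumerate}[\normalfont (i)]
\item the local spectrum of $T$ at each nonzero vector is the closed unit disk;
\item $MT$ and $MT^*$ both admit a hypercyclic algebra for the coordinatewise product;
\item $MT$ and $MT^*$ both admit a hypercyclic subspace.
\end{enumerate}
\end{corollary}

\begin{proof}
These three properties are \sote-typical for every $1<p<+\infty$, by \cite[Theorem 3.1]{GM}, \cite[Proposition 6.3]{AGG} and \cite[Proposition 7.4]{AGG} respectively. It remains to apply Theorem \ref{th:main}.
\end{proof}

\end{document}
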